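# A short proof that token swapping is hard to approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiken and Wein proved that token swapping is NP-hard to approximate within $14/13-\varepsilon$. We give a much shorter proof from the same Label Cover theorem, and it yields the stronger factor $5/4-\varepsilon$. The proof consists of a queue invariant, one short lemma and an averaging step. An optional last section uses the same tools to reach $2-\varepsilon$, which is optimal for instances in which tokens trade places in pairs.

## 1. Introduction

In *token swapping*, every vertex of a graph holds one token, and the tokens have distinct target vertices. A *swap* interchanges the tokens on two adjacent vertices. We want the minimum number OPT of swaps that brings every token to its target.

**Previous results.** Miltzow, Narins, Okamoto, Rote, Thomas and Uno [6] gave a 4-approximation and proved APX-hardness, with a constant they estimated at $1001/1000$. Hiken and Wein [5] proved NP-hardness of approximation within $14/13-\varepsilon$ for every $\varepsilon>0$. To my knowledge this is the best previous bound, and theirs is the only previous proof of it.

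**What is new.** Sections 2–4 give a complete proof of the following strengthening of their theorem.

**Theorem 1.** *For every $\varepsilon>0$, it is NP-hard to approximate token swapping within a factor of $5/4-\varepsilon$.*

The shape of our graph comes from [5]. So do the idea that tokens save swaps by sharing the path of a label, and the distinction between direct routes and detours. The analysis is new, and two changes make it short.

1. **All paths have one length $L$, much smaller than the Label Cover degree $d$.** In [5] the lengths are $d-1$, $d$ and $2d-1$. With $L\ll d$ we can scramble the tokens that are in the way and repair them naively at the end. One queue invariant replaces the four-stage schedule and its six-case verification.
2. **The lower bound counts the moves of tokens that start at their targets.** In [5] one must bound the swaps that help two tokens at once. That requires classifying those swaps and tracking detours through two separate estimates. Lemma 4 below removes the need for this.

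Section 5, which is not needed for Theorem 1, goes further.

**Theorem 2.** *For every $\varepsilon>0$, it is NP-hard to approximate token swapping within a factor of $2-\varepsilon$, even if the required permutation is a product of disjoint transpositions.*

Both reductions are deterministic. The only external result used is the hardness of Label Cover, as in [5].

## 2. The reduction

### Label Cover

An instance $\Phi$ consists of a simple bipartite graph $(X\cup Y,E)$ with $m$ edges, an alphabet $\Sigma$, and a nonempty relation $R_e\subseteq\Sigma^2$ for each edge $e$. A labelling $\lambda:X\cup Y\to\Sigma$ *satisfies* $e=xy$ if $(\lambda(x),\lambda(y))\in R_e$. Let $\operatorname{val}(\Phi)$ be the largest fraction of edges satisfied by a labelling. We use the standard consequence of the PCP theorem [1, 2] and parallel repetition [7]; for regularity see [4, §2].

> For every $\gamma>0$ there is an alphabet for which it is NP-hard to distinguish $\operatorname{val}(\Phi)=1$ from $\operatorname{val}(\Phi)\le\gamma$, even if all vertices of $X$ have the same degree $d_X$ and all vertices of $Y$ have the same degree $d_Y$.

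We may assume that the graph is $d$-regular, with $d$ divisible by any prescribed constant $g$. To arrange this, take $gd_X$ copies of each $x$ and $gd_Y$ copies of each $y$, and join all copies of adjacent vertices by the original relation. Every degree becomes $gd_Xd_Y$. The value is unchanged: labellings lift to the copies, and giving each vertex the label of a random copy preserves the satisfied fraction in expectation.

### The token swapping instance

The *skeleton* $H$ has four levels, numbered $0$ to $3$:
$$X,\qquad X\times\Sigma,\qquad Y\times\Sigma,\qquad Y.$$
Join each $v\in X\cup Y$ to $(v,a)$ for all $a\in\Sigma$. Join $(x,a)$ to $(y,b)$ whenever $xy\in E$ and $(a,b)\in R_{xy}$.

Fix an integer $L$ with $1\le L<d$. Replace every edge of $H$ by a path with $L$ edges, called a *corridor*. For each $e=xy\in E$, attach one new leaf to $x$ and one to $y$. The tokens on these two leaves are the *travellers* of $e$, and they must trade places. Every other token must end where it starts.

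**Proposition 3.**

(a) *If $\operatorname{val}(\Phi)=1$, then $\mathrm{OPT}\le m\,(4L+7+24L^2/d)$.*

(b) *For every $\Phi$, $\mathrm{OPT}\ge m\,\bigl(5L-2-2d\sqrt{\operatorname{val}(\Phi)}\bigr)$.*

*Proof of Theorem 1.* Fix a large integer $k$. Take $\gamma=k^{-4}$, $d$ divisible by $k^2$, and $L=d/k\ge k$. The reduction runs in polynomial time. By Proposition 3,
$$\operatorname{val}(\Phi)=1\ \Rightarrow\ \mathrm{OPT}\le(4+31/k)\,mL,\qquad \operatorname{val}(\Phi)\le\gamma\ \Rightarrow\ \mathrm{OPT}\ge(5-4/k)\,mL.$$
The ratio tends to $5/4$ as $k\to\infty$. ∎

## 3. Proof of Proposition 3(a)

*Sliding* a token along a path with $\ell$ edges takes $\ell$ swaps and shifts every other token on the path one step in the opposite direction. Hence two tokens at distance $\ell$ can be *exchanged* in $2\ell-1$ swaps, with all other tokens restored: slide the first to the far end, then slide the second back.

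Let $\lambda$ satisfy every edge. The *broom* of $v\in X\cup Y$ consists of the $d$ leaves at $v$ and the corridor from $v$ to $(v,\lambda(v))$. Call this corridor the *handle*, and call $(v,\lambda(v))$ its *tip*. The $2m/d$ brooms are disjoint. For every $xy\in E$, a corridor joins the tips of $x$ and $y$.

Order $E$ arbitrarily. This orders the $d$ travellers that start in each broom. We maintain the following invariant.

> In each broom, the travellers that have yet to leave stand in order along the handle, starting at the tip. Those that do not fit on the handle are on leaves.

**Load.** In each broom, establish the invariant with $L+1$ exchanges.

**Run.** Process the edges $e=xy$ in order. By the invariant, the two travellers of $e$ are on the tips of $x$ and $y$. Exchange them. Then, for each $v\in\{x,y\}$, slide the newcomer from the tip to $v$, which advances the queue by one step. If some traveller that has yet to leave is on a leaf of $v$, swap the newcomer with the earliest such traveller. This restores the invariant. The cost per edge is at most $(2L-1)+2(L+1)=4L+1$.

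**Tidy.** Every token outside the brooms is now at its target, and each broom contains exactly the tokens whose targets lie in it. In each broom, correct the handle with at most $L+1$ exchanges. Then correct the leaves with at most $d$ exchanges of three swaps each.

A broom has diameter $L+1$, so loading and tidying it costs at most
$$2(L+1)(2L+1)+3d\le 12L^2+3d.$$
The total is at most $m(4L+1)+\frac{2m}{d}(12L^2+3d)=m(4L+7+24L^2/d)$. ∎

## 4. Proof of Proposition 3(b)

Fix an optimal swap sequence. A *move* is one token traversing one edge, so there are exactly $2\,\mathrm{OPT}$ moves. A token *crosses* a corridor if it goes from one end to the other without leaving it. The *residents* of a corridor are the tokens that start, and hence end, on its $L-1$ inner vertices.

**Lemma 4.** *If at least $r\ge1$ different travellers cross a corridor, then its residents make at least $r(L-r)$ moves in total.*

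*Proof.* At least $L-2\lceil r/2\rceil+1\ge L-r$ residents start at distance at least $r/2$ from both ends. Each of them makes at least $r$ moves. Indeed, if it ever reaches an end, it needs $r$ moves to get there and back. If it never does, each of the $r$ travellers must swap with it to get past. ∎

List the skeleton vertices that a traveller of $e=xy$ visits, merging consecutive repetitions. This *itinerary* is a walk in $H$ between $x$ and $y$, and each of its steps is a crossing of a corridor. It runs between levels $0$ and $3$, so its length is either $3$ or at least $5$. If the length is $3$, call the traveller *direct*. Up to reversal, its itinerary is then
$$x,\ (x,a),\ (y,b),\ y\qquad\text{with }(a,b)\in R_e. \tag{1}$$

Let $r(v,a)$ be the number of direct travellers that cross the corridor between $v$ and $(v,a)$. For a direct traveller $t$ as in (1), put
$$\rho(t)=\min\{r(x,a),\,r(y,b)\}.$$
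For all other travellers put $\rho(t)=0$. Let $\bar\rho$ be the average of $\rho$ over the $2m$ travellers.

**Counting moves.** Charge every traveller with its own moves. If exactly $r\ge1$ direct travellers cross a corridor, also divide the moves of its residents equally among them. Each share is nonnegative, and by Lemma 4 it is at least $L-r$. No move is charged twice.

A traveller that is not direct makes at least $5L$ moves itself. A direct traveller $t$ of $e$ is charged

- at least $3L$ for its own moves;
- at least $L-2$ by its middle corridor, since only the two travellers of $e$ can cross that corridor as direct travellers;
- at least $L-\rho(t)$ by the less used of its other two corridors.

So every traveller $t$ is charged at least $5L-2-\rho(t)$. Summing over the $2m$ travellers and halving gives
$$\mathrm{OPT}\ge m\,(5L-2-\bar\rho). \tag{2}$$

**Bounding $\bar\rho$.** We use a standard random decoding. The edges at $v$ have $2d$ travellers, so (1) gives $\sum_a r(v,a)\le 2d$. We can therefore label the vertices independently at random so that $v$ gets label $a$ with probability at least $r(v,a)/(2d)$. By (1), the edge of a traveller $t$ is then satisfied with probability at least $(\rho(t)/2d)^2$. Every edge has two travellers, so by convexity
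$$\operatorname{val}(\Phi)\ \ge\ \frac1{2m}\sum_t\Bigl(\frac{\rho(t)}{2d}\Bigr)^2\ \ge\ \Bigl(\frac{\bar\rho}{2d}\Bigr)^2.$$
Thus $\bar\rho\le2d\sqrt{\operatorname{val}(\Phi)}$, and (2) gives the claim. ∎

This completes the proof of Theorem 1, and hence of the theorem of Hiken and Wein.

## 5. Optional extension: the factor 2

We now prove Theorem 2. Its constant is optimal for products of disjoint transpositions, unless P = NP. If the pairs are at distances $\ell_1,\ell_2,\dots$, then counting moves gives $\mathrm{OPT}\ge\sum\ell_i$, while exchanging the pairs one at a time costs less than $2\sum\ell_i$.

The plan is to build a skeleton with many layers. Every layer will be heavily shared when $\operatorname{val}(\Phi)=1$, and few layers of a typical route can be when the value is small. We use a separate copy of $H$ for each triple of layers. This is inspired by the proof system of Chuzhoy and Naor [3], which uses a separate constraint for each pair of provers.

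### Construction

Fix $k\ge5$ and $\gamma=k^{-12}$, and let $\Phi$ be $d$-regular with $k^2\mid d$. Let $I$ be a list of all triples $c=(c_1,c_2,c_3)$ with $1\le c_1<c_2<c_3\le k$. Repeat some triples so that each of $2,\dots,k-1$ is the middle entry of the same number $\mu$ of items. Repeated items count as different coordinates.

The skeleton $H^*$ has disjoint levels $0,\dots,k$. A vertex of level $s$ is a tuple $(u_c)_{c\in I}$ of vertices of $H$, where the level of $u_c$ in $H$ is the number of entries of $c$ that are at most $s$. *Layer $s$* consists of the edges between levels $s-1$ and $s$. It joins $u$ to $u'$ if, for every $c\in I$,

- $u_cu'_c$ is an edge of $H$ when $s\in\{c_1,c_2,c_3\}$, and
- $u_c=u'_c$ otherwise.

A *request* is a tuple $\mathbf e=(x_cy_c)_{c\in I}\in E^I$. Its *source* is $(x_c)_c$ in level $0$, and its *sink* is $(y_c)_c$ in level $k$. Put
$$M=m^{|I|},\qquad D=d^{|I|-\mu},\qquad L=D/k.$$
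There are $M$ requests, and $L$ is an integer with $L\ge k$.

Replace each edge of $H^*$ by a corridor with $L$ edges. Attach to each vertex $u$ of $H^*$ leaves $u[\mathbf e,i]$, for all requests $\mathbf e$ and $0\le i\le k^2$. For $1\le i\le k^2$, the tokens on the leaves $[\mathbf e,i]$ at the source and sink of $\mathbf e$ must trade places. These are the $2k^2$ travellers of $\mathbf e$. Every other token must end where it starts. For fixed $k$ the construction takes polynomial time.

The *question* $q_s(\mathbf e)$ is the tuple whose entry $c$ is $x_c$ if $s<c_2$, the edge $x_cy_c$ if $s=c_2$, and $y_c$ if $s>c_2$. For $1<s<k$, each question in layer $s$ is shared by exactly $D$ requests. For $s\in\{1,k\}$ it is shared by $d^{|I|}\ge D$ requests. Every corridor of layer $s$ also has a question, obtained by erasing the labels in each coordinate.

### Completeness

A *double broom* is a path with $\ell$ edges and $p$ leaves at each end, with the left leaves paired to the right leaves.

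**Lemma 5.** *If $\ell\ge k$ and $p\ge k\ell$, then the tokens on all $p$ pairs of leaves can be exchanged, with all other tokens restored, in at most $(1+17/k)\,p\ell$ swaps.*

*Proof.* Apply Load, Run and Tidy to the broom formed by the path and the left leaves. In Run, the exchange is now a single swap between the tip and the appropriate right leaf. The cost is at most $p(\ell+2)+12\ell^2+3p\le(1+17/k)\,p\ell$. ∎

Let $\lambda$ satisfy every edge. For a request $\mathbf e$, let $u_0,\dots,u_k$ be the path in $H^*$ whose coordinate $c$ follows $x_c,(x_c,\lambda(x_c)),(y_c,\lambda(y_c)),y_c$. Its edge in layer $s$ is determined by $q_s(\mathbf e)$. So any corridor used by one of these paths is used by at least $D=kL$ of them.

Regard $u_0[\mathbf e,0],\dots,u_k[\mathbf e,0]$ as the path of a *virtual* double broom, with paired leaves $u_0[\mathbf e,i]$ and $u_k[\mathbf e,i]$ for $1\le i\le k^2$. These $M$ virtual double brooms are disjoint. Lemma 5, with $\ell=k$ and $p=k^2$, gives one sequence of at most $(1+17/k)k^3$ virtual swaps that solves each of them.

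Carry out this sequence on all of them in lockstep.

- A virtual swap at a virtual leaf exchanges tokens at distance $2$. It costs $3M\le ML$ real swaps over all requests.
- For a virtual swap on the $s$-th path edge, group the requests by their corridor in layer $s$. Each group gives a real double broom with $\ell=L$ and $p\ge kL$. Applying Lemma 5 to the groups one at a time costs at most $(1+17/k)ML$ in total.

Hence
$$\operatorname{val}(\Phi)=1\ \Rightarrow\ \mathrm{OPT}\le(1+17/k)^2\,k^3ML. \tag{3}$$

### Soundness

Suppose $\operatorname{val}(\Phi)\le\gamma$, and fix an optimal swap sequence. Read each traveller's itinerary from source to sink. It crosses every layer an odd number of times. Call a crossing *solo* if it is that traveller's only crossing of the layer.

If a traveller of $\mathbf e$ crosses a corridor of layer $s$ solo, that corridor has question $q_s(\mathbf e)$. Indeed, all earlier steps are in layers below $s$, and all later steps are in layers above $s$. Only layer $c_2$ changes the vertex of $\Phi$ underlying coordinate $c$. So in that coordinate the lower end of the corridor lies over $x_c$ if $s\le c_2$, and the upper end lies over $y_c$ if $s\ge c_2$.

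Call a corridor *busy* if more than $L/k=D/k^2$ travellers cross it solo. In a layer $s$ with $1<s<k$, each question belongs to $2k^2D$ travellers, so it has at most $2k^4$ busy corridors. Call a traveller *lucky* if it crosses busy corridors solo in at least three of the layers $2,\dots,k-1$.

**Lemma 6.** *At most a $4/k$ fraction of the travellers are lucky.*

*Proof.* Fix a coordinate $c$ with $1<c_1$ and $c_3<k$, and fix all entries of a request $\mathbf e$ except its entry $xy$ in coordinate $c$. Then $q_{c_1}(\mathbf e)$ depends only on $x$. Let $A(x)$ be the set of labels that appear in coordinate $c$ of busy corridors of layer $c_1$ with this question. Define $A(y)$ in the same way from $q_{c_3}(\mathbf e)$ and layer $c_3$. Each of these sets has at most $2k^4$ elements.

Suppose a traveller of $\mathbf e$ crosses busy corridors solo in layers $c_1,c_2,c_3$. Coordinate $c$ of its itinerary changes exactly three times, so it traces a path of the form (1). Thus $R_{xy}$ meets $A(x)\times A(y)$.

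Labelling each vertex independently and uniformly from its set, when the set is nonempty, satisfies each such edge $xy$ with probability at least $1/(4k^8)$. So such edges form at most a $4k^8\gamma$ fraction of $E$. Now average over the fixed entries and sum over the at most $k^3$ distinct triples. At most a $4k^{11}\gamma=4/k$ fraction of the requests have a lucky traveller, and all requests have equally many travellers. ∎

Charge each traveller with its own moves, and divide the moves of each corridor's residents equally among the travellers that cross it solo. A traveller that is not lucky has at least $k-4$ layers in which one of two things happens:

- it crosses the layer at least three times, making at least $3L$ moves; or
- it crosses a corridor that is not busy solo, making at least $L$ moves and receiving a share of at least $L-L/k$ by Lemma 4.

It is therefore charged at least $(k-4)(2-1/k)L$. There are $2k^2M$ travellers and $2\,\mathrm{OPT}$ moves, so Lemma 6 gives
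$$\operatorname{val}(\Phi)\le\gamma\ \Rightarrow\ \mathrm{OPT}\ge(1-4/k)^2\,(2-1/k)\,k^3ML. \tag{4}$$
The ratio of the bounds in (4) and (3) tends to $2$ as $k\to\infty$. This proves Theorem 2. ∎

## References

1. S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM* 45(3):501–555, 1998.
2. S. Arora and S. Safra. Probabilistic checking of proofs: a new characterization of NP. *J. ACM* 45(1):70–122, 1998.
3. J. Chuzhoy and J. Naor. The hardness of metric labeling. *SIAM J. Comput.* 36(5):1376–1386, 2007.
4. U. Feige. A threshold of $\ln n$ for approximating set cover. *J. ACM* 45(4):634–652, 1998.
5. S. Hiken and N. Wein. Improved hardness-of-approximation for token-swapping. *ESA 2025*, LIPIcs 351, Article 57. arXiv:2410.19638.
6. T. Miltzow, L. Narins, Y. Okamoto, G. Rote, A. Thomas and T. Uno. Approximation and hardness of token swapping. *ESA 2016*, LIPIcs 57, Article 66.
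7. R. Raz. A parallel repetition theorem. *SIAM J. Comput.* 27(3):763–803, 1998.
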